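\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype,booktabs,tikz}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Triangulations inside convex polygons]
{On triangulations inside convex polygons: one flip is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keep each diagonal of a convex $n$-gon independently with probability $p$.
How large must $p$ be for the surviving diagonals to contain a triangulation?

Kolesnik, Zakharov and Zhukovskii proved that the threshold $p_c$ is less than
$1/2$, and in fact at most about $0.4916$. They used an ear clipping algorithm
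with seven moves, along with a separate procedure for finishing the
triangulation.

We give a shorter proof, in which greedy ear clipping is supplemented by a
single diagonal flip. It shows that $p_c<0.484$, and that for $p\ge0.484$
there is a triangulation with high probability.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

Number the vertices of a convex polygon $P_n$ by $1,\ldots,n$ in cyclic order,
and let $E_{n,p}$ contain each of its diagonals independently with probability
$p$. Write $\mathcal T_{n,p}$ for the event that some subset of $E_{n,p}$
triangulates $P_n$, and put
\[
p_c=\inf\{p:\liminf_{n\to\infty}\P(\mathcal T_{n,p})>0\}.
\]
The main theorem of Kolesnik, Zakharov and Zhukovskii \cite{KZZ25} is that
$p_c<1/2-\varepsilon$ for some $\varepsilon>0$. We give a short,
self-contained proof, with a slightly better constant.

Let $p_*\approx0.4839$ be the solution in $(0,1)$ of
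\begin{equation}\label{E_pstar}
2p+p^2(1-p)^3=1.
\end{equation}
The left side is increasing on $[0,1]$, since its derivative is at least
$2-3p^2(1-p)^2>0$, and it exceeds $1$ at $p=0.484$.

\begin{thm}\label{T_main}
We have $p_c\le p_*<0.484$. Moreover, $\P(\mathcal T_{n,p})\to1$ as
$n\to\infty$, for every fixed $p>p_*$.
\end{thm}

The case $p=1/2$ says that almost all sets of diagonals of a large convex
polygon contain a triangulation.

\subsection{Previous results}

The problem is due to Gravner and Kolesnik \cite{GK23}. Counting
triangulations and comparing with oriented site percolation on $\mathbb Z^2$,
whose threshold is $p_c^o\approx0.7055$, gives $1/4\le p_c\le p_c^o$.
Archer, Hartarsky, Kolesnik, Olesker-Taylor, Schapira and Valesin
\cite{AHKOTSV25} showed that both inequalities are strict, and their
simulations place $p_c$ near $0.4$. The upper bound in \cite{KZZ25} is about
$0.4916$. We know of no other earlier proof that $p_c<1/2$.

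\subsection{The language of Catalan percolation}\label{S_cat}

Until the last section, we unroll the polygon onto the positive integers, as
in \cite{GK23,AHKOTSV25}. Each edge $\{i,j\}$ with $j\ge i+2$ is {\it open}
independently with probability $p\in(0,1)$, and we put $q=1-p$. All edges
$\{i,i+1\}$ are {\it occupied}. A longer edge $\{i,j\}$ is occupied if it is
open and has an {\it apex}, meaning a vertex $i<m<j$ for which $\{i,m\}$ and
$\{m,j\}$ are occupied. In that case, by induction on $j-i$, the polygon with
vertices $i,i+1,\ldots,j$ can be triangulated by open edges.

A {\it list} of length $h\ge2$ is a sequence $1=v_1<\cdots<v_h$ in which
every edge $\{v_i,v_{i+1}\}$ is occupied. Note that, if $v_h=n$ and $h\ge3$,
then all of $P_n$ outside the $h$-gon $v_1,\ldots,v_h$ can be triangulated by
open diagonals.

\subsection{Our strategy}

We move along the integers, keeping the list short by {\it clipping ears}, that
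is, by deleting a term whose two neighbors in the list are joined by an open
edge. Each failure to clip adds a new vertex to the list. The greedy rule fails
$q/p$ times per clip on average, and so it breaks even at $p=1/2$.

Our observation is that the third failure in a row can be repaired with
probability $p^2$, by flipping the diagonal used in the latest clip. This
lowers the mean number of failures to $q/p-pq^3$, which is $15/16$ at $p=1/2$.
The length of the list is therefore tight for $p$ somewhat below $1/2$. Only a
hole of bounded size remains in $P_n$, and a fan of diagonals closes it.

\subsection{Comparison with the earlier proof}

Several ideas here come from \cite{KZZ25}: the greedy rule, the view of the
length of the list as a random walk, the idea that a local departure from greed
gives a negative drift at $p=1/2$, and the use of a fan to finish.

There are two simplifications. First, the algorithm in \cite[\S5]{KZZ25} looks
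ahead before it clips, and chooses among seven moves. We always clip when we
can, and have just one other move. Second, the argument in \cite[\S4]{KZZ25}
controls every excursion of the walk by gambler's ruin estimates, reserves a
buffer of order $\log n$ vertices, searches for a root joined to all of them,
and shows that some excursion ends in the buffer. We need the length of the
list at only one deterministic time, and so these steps disappear. On the other
hand, \cite{KZZ25} also gives a linear time algorithm for $p>1/2$, whereas we
consider only existence.

\subsection{Related works}

When the cyclic order of the vertices is not prescribed, spanning
triangulations appear in much sparser random graphs; see Bollob\'as and Frieze
\cite{BF91} and Vakhrushev and Zhukovskii \cite{VZ26}. Our two probabilistic
tools are standard: an exponential moment bound under negative drift (see,
e.g., Hajek \cite{Haj82}) and sprinkling (see, e.g., \cite[Ch.~1]{JLR00}). We
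prove what we need of each.

\section{Negative drift}\label{S_drift}

\begin{lem}\label{L_drift}
Let $(L_k)$ be a Markov chain on $\{2,3,\ldots\}$ with $L_0=2$, whose
increments are distributed as $\xi\ge-1$ from every state other than $2$, and
as $\xi'\ge0$ from the state $2$. Suppose that $\xi$ and $\xi'$ have
exponentially decaying tails and that $\E\xi<0$. Then there are $A>0$ and
$\lambda>1$ such that $\P(L_k>K)\le A\lambda^{-K}$ for all $k$ and $K$.
\end{lem}

\begin{proof}
At $\lambda=1$, the function $\E\lambda^{\xi}$ has value $1$ and derivative
$\E\xi<0$. Hence we can fix $\lambda>1$ so that $r=\E\lambda^\xi<1$ and
$C=\E\lambda^{2+\xi'}<\infty$. Conditioning on $L_k$ gives
\[
\E\lambda^{L_{k+1}}\le r\,\E\lambda^{L_k}+C.
\]
As $\lambda^{L_0}\le C$, induction shows that $\E\lambda^{L_k}\le A:=C/(1-r)$
for all $k$. Now apply Markov's inequality.
\end{proof}

\section{Ear clipping with a flip}\label{S_alg}

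{\bf Input.} The open edges on the positive integers, each of which stays
hidden until it is examined.

{\bf Output.} A sequence of lists $\ell_0,\ell_1,\ldots$, starting with
$\ell_0=(1,2)$, and for each $k\ge1$ an apex of the last edge of $\ell_k$.

{\bf Algorithm.} Suppose that $\ell_k$ ends with $z,a,b$, and let $m$ be the
recorded apex of $\{a,b\}$, so that $z<a<m<b$. To obtain $\ell_{k+1}$, examine
the rows of the following table in order, and stop at the first row whose
edges are all open. There is one row for each $j=3,4,\ldots$.

\begin{center}
\medskip
\begin{tabular}{llll}
\toprule
$N$ & edges examined & $z,a,b$ is replaced by & new apex\\
\midrule
$0$ & $\{z,b\}$ & $z,b$ & $a$\\
$1$ & $\{a,b+1\}$ & $z,a,b+1$ & $b$\\
$2$ & $\{b,b+2\}$ & $z,a,b,b+2$ & $b+1$\\
$2$ (flip) & $\{m,b+1\}$, $\{m,b+2\}$ & $z,a,m,b+2$ & $b+1$\\
$j\ge3$ & $\{b+j-2,b+j\}$ & $z,a,b,\ldots,b+j-2,b+j$ & $b+j-1$\\
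\bottomrule
\end{tabular}
\medskip
\end{center}

If $\ell_k=(a,b)$ has length $2$, as it does when $k=0$, then ignore $z$, and
skip both the first row and the flip.

Each row other than the flip appends the next $N$ integers to the list and
then clips an ear. The result is a list, and the clipped vertex is an apex of
its last edge. The flip (see Figure \ref{F_flip}) also produces a list. Indeed,
$\{a,m\}$ and $\{m,b\}$ are occupied, since $m$ is an apex of $\{a,b\}$. Hence
the open edge $\{m,b+1\}$ is occupied, with apex $b$, and then the open edge
$\{m,b+2\}$ is occupied, with apex $b+1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \s in {0,6}{
  \foreach \x/\t in {0/a,1/m,2/b,3/{b+1},4/{b+2}}{
    \fill (\s+\x,0) circle (1.6pt);
    \node[anchor=base] at (\s+\x,-0.45) {\footnotesize$\t$};
  }
}
\draw (0,0) to[bend left=45] (1,0) to[bend left=45] (2,0);
\draw[very thick] (0,0) to[bend left=70] (2,0) -- (4,0);
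\draw[->] (4.6,0.3) -- (5.4,0.3);
\draw (7,0) to[bend left=45] (8,0) -- (10,0);
\draw (7,0) to[bend left=60] (9,0);
\draw[very thick] (6,0) to[bend left=45] (7,0) to[bend left=75] (10,0);
\end{tikzpicture}
\caption{The flip trades $\{a,b\}$ for $\{m,b+1\}$, after which $b+1$ can be
clipped. The list is in bold (extended to $b+2$ on the left).}
\label{F_flip}
\end{figure}

Let $L_k$ be the length of $\ell_k$. In every row, the length changes by $N-1$
and the last vertex advances by $N$. Therefore,
\begin{equation}\label{E_end}
\text{$\ell_k$ ends at the vertex $L_k+k$.}
\end{equation}

\section{Partial triangulations}\label{S_partial}

The algorithm triangulates all of $P_n$ except for a hole of bounded size.

\begin{prop}\label{P_hole}
Let $p_*<p<1$. There are $A>0$ and $\lambda>1$ such that, for all
$n\ge K\ge3$, with probability at least $1-A\lambda^{-K}$ some list of length
$K$ ends at $n$.
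\end{prop}

\begin{proof}
First, we check that no edge is examined twice. We claim that, when a list
ending with $a,b$ has been produced, every edge $\{u,v\}$ examined so far,
with $u<v$, satisfies
\begin{equation}\label{E_fresh}
v<b,\qquad\text{or}\qquad v=b\ \text{ and }\ u\ge a.
\end{equation}
This is vacuous for $\ell_0$. Suppose that it holds before a step. After the
step, the last vertex is $b+N$, and no examined edge reaches beyond it. Apart
from the new last edge of the list, an examined edge can end at $b+N$ in only
two ways. If $N=0$, it can be an older edge $\{u,b\}$, and then $u\ge a>z$.
After a flip, it can be $\{b,b+2\}$, and $b>m$. In both cases it starts to the
right of the new penultimate term, which proves the claim.

The edges in the table are distinct, and none of them satisfies
\eqref{E_fresh}. Given all earlier steps, they are therefore open
independently with probability $p$. In particular, every step ends almost
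surely. If $L_k=2$, then $N$ has conditional law $\P(N\ge j)=q^{j-1}$ for
$j\ge1$. If $L_k\ge3$, then its conditional law is
\[
\P(N\ge j)=
\begin{cases}
q^j,& j=1,2,\\
(1-p^2)q^j,& j\ge3,
\end{cases}
\]
and so the drift of the length is
\[
\E N-1=\frac qp-p^2\cdot\frac{q^3}{p}-1=\frac{1-2p-p^2q^3}{p}.
\]
This is negative for $p>p_*$, by \eqref{E_pstar}. Thus Lemma \ref{L_drift}
applies to $(L_k)$.

Finally, take $k=n-K$. With probability at least $1-A\lambda^{-K}$ we have
$L_k\le K$. By \eqref{E_end}, appending the next $K-L_k$ integers to $\ell_k$
then gives a list of length $K$ that ends at $K+k=n$.
\end{proof}

\section{Closing the hole}\label{S_close}

One attempt at a fan is enough to bound $p_c$. For the statement with high
probability, we make many attempts.

\begin{proof}[Proof of Theorem \ref{T_main}]
The case $p=1$ is trivial, so let $p_*<p<1$.

{\bf Positive probability.} By Proposition \ref{P_hole}, there is a $K\ge3$
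such that, for all $n>K$, with probability at least $1/2$ there is a list
$1=v_1<\cdots<v_K=n-1$. Such a list can be selected by looking only at the
edges within $\{1,\ldots,n-1\}$. Given these edges, the diagonals
$\{v_2,n\},\ldots,\{v_{K-1},n\}$ are all open with probability $p^{K-2}$, and
then they complete a triangulation of $P_n$. Hence
$\P(\mathcal T_{n,p})\ge p^{K-2}/2$ for all $n>K$, and so $p_c\le p_*$.

{\bf High probability.} Fix $p'\in(p_*,p)$, and write $E_{n,p}$ as the union
of independent sets $E_{n,p'}$ and $E_{n,\delta}$, where
$\delta=(p-p')/(1-p')$. Take $A$ and $\lambda$ from Proposition \ref{P_hole}
for $p'$, and let $n\ge K\ge4$. A {\it hole} is a $K$-gon on vertices of $P_n$
such that the rest of $P_n$ can be triangulated using $E_{n,p'}$. (In
particular, each side of a hole is a side of $P_n$ or belongs to $E_{n,p'}$.)

By Proposition \ref{P_hole}, the vertex $1$ is a corner of some hole with
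probability at least $1-A\lambda^{-K}$. By cyclic symmetry, the same is true
of every vertex. Markov's inequality, applied to the number of other vertices,
shows that with probability at least $1-2A\lambda^{-K}$ at least $n/2$
vertices are corners of holes. Condition on such an $E_{n,p'}$.

For each of these vertices $v$, choose a hole with corner $v$, and let the
{\it fan} $F_v$ be the set of its $K-3$ diagonals at $v$. If
$F_v\subseteq E_{n,\delta}$, then $\mathcal T_{n,p}$ occurs. For $u\ne v$, the
only edge that $F_u$ and $F_v$ can share is $\{u,v\}$, and so each fan shares
an edge with at most $K-3$ others. We can therefore greedily select at least
$n/(2K)$ edge-disjoint fans. These are contained in $E_{n,\delta}$
independently, each with probability $\delta^{K-3}$. Altogether,
\[
1-\P(\mathcal T_{n,p})\le 2A\lambda^{-K}+(1-\delta^{K-3})^{n/(2K)}.
\]
Letting $n\to\infty$, and then $K\to\infty$, completes the proof.
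\end{proof}

\begin{thebibliography}{9}

\bibitem{AHKOTSV25}
E.~Archer, I.~Hartarsky, B.~Kolesnik, S.~Olesker-Taylor, B.~Schapira, and
D.~Valesin, \emph{Catalan percolation},
\href{https://arxiv.org/abs/2404.19583}{arXiv:2404.19583}.

\bibitem{BF91}
B.~Bollob\'as and A.~M. Frieze, \emph{Spanning maximal planar subgraphs of
random graphs}, Random Structures Algorithms \textbf{2} (1991), no.~2,
225--231.

\bibitem{GK23}
J.~Gravner and B.~Kolesnik, \emph{Transitive closure in a polluted
environment}, Ann. Appl. Probab. \textbf{33} (2023), no.~1, 107--126.

\bibitem{Haj82}
B.~Hajek, \emph{Hitting-time and occupation-time bounds implied by drift
analysis with applications}, Adv. in Appl. Probab. \textbf{14} (1982), no.~3,
502--525.

\bibitem{JLR00}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random graphs},
Wiley-Interscience, New York, 2000.

\bibitem{KZZ25}
B.~Kolesnik, G.~Zakharov, and M.~Zhukovskii, \emph{On the threshold for
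triangulations inside convex polygons},
\href{https://arxiv.org/abs/2509.10160}{arXiv:2509.10160}.

\bibitem{VZ26}
S.~Vakhrushev and M.~Zhukovskii, \emph{Spanning triangulations in random
graphs}, \href{https://arxiv.org/abs/2605.20361}{arXiv:2605.20361}.

\end{thebibliography}

\end{document}
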